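\documentclass{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Seq}{Seq}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\cosoc}{cosoc}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\jump}{jump}
\newcommand{\te}{\widetilde e}
\newcommand{\tf}{\widetilde f}
\newcommand{\tR}{\widetilde R}
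\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\bb}{\mathbf b}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\bw}{\mathbf w}
\newcommand{\C}{\mathbb C}
\newcommand{\onto}{\twoheadrightarrow}

\begin{document}

\title[Categorifying $\cB\otimes B(\Lambda')$ at arbitrary level]{Categorifying the tensor product of a highest weight and perfect crystal at arbitrary level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cB$ be any Kirillov--Reshetikhin crystal $B^{r,s}$ in affine type $A$, or any fundamental crystal $B^{r,1}$ in any affine type. Suppose an embedding $B(\Lambda)\to\cB\otimes B(\Lambda')$ sends a simple KLR module $A$ to $b\otimes M$. We show that $A$ is a quotient of the module induced from $M$ and a module attached to the node $b$. This was previously known for $B^{1,1}$ (and, in type $A$, its dual) and fundamental $\Lambda$. We also prove Vazirani's conjecture that at level $1$ the module $A$ is the whole cosocle, and we show that this stronger statement fails at level $3$.
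\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The cyclotomic Khovanov--Lauda--Rouquier (KLR) algebra $R^\Lambda$ categorifies $V(\Lambda)$ \cite{KK,Web}, and its simple modules are the nodes of the crystal $B(\Lambda)$ \cite{LV}. In affine type, a perfect crystal $\cB$ of level $s$ gives isomorphisms
\begin{equation}\label{eq-iso}
\cT\colon B(\Lambda)\xrightarrow{\ \simeq\ }\cB\otimes B(\Lambda')
\end{equation}
with $\Lambda$ and $\Lambda'$ of level $s$. So a simple $R^\Lambda$-module $A$ determines a node $b$ and a simple $R^{\Lambda'}$-module $M$, and one can ask how $A$ is built from $M$. Vazirani \cite{V} answered this at level $1$ in type $A^{(1)}_{\ell-1}$, for $B^{1,1}$ and $B^{\ell-1,1}$. There is a surjection $\Ind T\boxtimes M\onto A$ with $T$ one-dimensional, and it is compatible with the crystal operators. She conjectured that $A$ is the cosocle of the cyclotomic quotient of this induced module. Kvinge and Vazirani \cite{KV} extended the surjection to $B^{1,1}$ in the nonexceptional affine types, with $\Lambda$ fundamental. We know of no later extension.

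Here we construct the surjection for every Kirillov--Reshetikhin (KR) crystal $B^{r,s}$ of type $A$, and hence at every level. We also construct it for every $B^{r,1}$ in every affine type, with $\Lambda$ arbitrary (Theorem \ref{thm-main}). As in \cite{V}, the module $T$ depends only on $b$ and on its own weight. Under a hypothesis that covers the crystals and weights of \cite{V,KV}, and all $B^{r,1}$ in type $A$, we show that $T$ is simple and $A$ is the cosocle (Theorem \ref{thm-cosoc}). This proves the conjecture, even without passing to the cyclotomic quotient (Corollary \ref{cor-conj}). Both of these refinements fail for $B^{1,3}$, however the modules $T$ are chosen (Example \ref{ex-sharp}). We do not settle the case of $B^{r,s}$ with $s\ge2$ outside type $A$.

The proof has two parts. In Section \ref{sec-framed} we obtain the surjection whenever $\cB$ is the crystal of a categorical action, in any symmetrizable type. In Section \ref{sec-KR} we construct a categorical action with crystal $B^{r,s}$.

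The first part uses an extra vertex of the Dynkin diagram, which plays the role of the red strand of Webster \cite{Web}. Losev and Webster \cite{LW} proved the tensor product rule for categorified tensor products of highest weight modules, and Proposition \ref{prop-min} could also be deduced from their work. Lee \cite{Lee} recently extended their theorem to products of lowest and highest weight modules, and categorified the extremal weight modules and the level zero fundamental modules. For $B^{r,s}$ we need the first tensor factor to be an arbitrary categorical action.

The second part uses the bimodules of \cite{KL3}, whose affine analogues appear in \cite{MT}, and matrix factorizations of the Khovanov--Rozansky potential \cite{KR}. Mackaay and Yonezawa \cite{MY} used such factorizations to categorify the representations $V(s\varpi_r)$ of $\mathfrak{sl}_\ell$. What we add is the action of the affine node by exact functors. For other approaches to categorified evaluation representations, see \cite{MMV,Q}.

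\section{Cartan datum and crystals}

\subsection{Tensor products}
Fix a symmetrizable Cartan datum with index set $I$, simple roots $\alpha_i$ and simple coroots $h_i$, normalized so that $(\alpha_i,\alpha_i)\in2\mathbb Z_{>0}$. Write $Q^+$ for the positive root lattice. We use the reverse Kashiwara convention, so
\begin{equation}\label{eq-tensor}
\ep_j(b_1\otimes b_2)=\ep_j(b_2)+\max\{0,\ \ep_j(b_1)-\varphi_j(b_2)\}.
\end{equation}
The operator $\tf_j$ acts on $b_1$ if $\ep_j(b_1)\ge\varphi_j(b_2)$, and $\te_j$ acts on $b_1$ if $\ep_j(b_1)>\varphi_j(b_2)$. Otherwise they act on $b_2$. When a finite affine crystal is involved, weights are taken modulo $\delta$.

\subsection{Kirillov--Reshetikhin crystals}\label{sec-crystals}
In type $A^{(1)}_{\ell-1}$ we have $I=\mathbb Z/\ell\mathbb Z$ with $\ell\ge2$. For $1\le r<\ell$ and $s\ge1$, the nodes of $B^{r,s}$ are the semistandard $r\times s$ tableaux with entries at most $\ell$. For each $k\in I$, deleting the $k$-arrows leaves a connected $\mathfrak{sl}_\ell$-crystal whose character is the Schur polynomial of the rectangle \cite{Shi}. The crystal $B^{r,s}$ is perfect of level $s$ \cite{KMN2}. Thus \eqref{eq-iso} holds with $\Lambda'=\sum m_i\Lambda_i$ and $\Lambda=\sum m_i\Lambda_{i+r}$ whenever $\sum m_i=s$ \cite{KMN1}.

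In an arbitrary affine type, $B^{r,1}$ is the quotient of the extremal weight crystal $B(\varpi_r)$ by an automorphism that shifts weights by a nonzero multiple of $\delta$ \cite{K02}. A lift of a node of $B^{r,1}$ is therefore determined by its weight. We use two further facts.
\begin{enumerate}[(K1)]
\item Every node of $B(\varpi_r)$ is obtained from an extremal node by applying operators $\tf_j$ \cite[Lemma 1.5]{AK}.
\item For an extremal node of weight $\lambda$, there is a strict embedding of $B(\varpi_r)$ into $B(-\infty)\otimes\{t_\lambda\}\otimes B(\infty)$ sending that node to $u_{-\infty}\otimes t_\lambda\otimes u_\infty$ \cite[\S8]{K94}, \cite{K02}.
\end{enumerate}
Since $\tf_ju_{-\infty}=0$, for $c$ in any crystal we have
\begin{equation}\label{eq-inert}
\tf_j(u_{-\infty}\otimes t_\lambda\otimes c)\in\{0,\ u_{-\infty}\otimes t_\lambda\otimes\tf_jc\}.
\end{equation}

\section{KLR algebras and categorical actions}

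\subsection{Induction and crystal operators}
Let $R=\bigoplus_{\nu\in Q^+}R(\nu)$ be the KLR algebra \cite{KL1,KL2,R08} over an algebraically closed field $\Bbbk$. Its generators are $1_\bi$ for $\bi\in\Seq(\nu)$, the dots $x_k$ and the crossings $\psi_k$. The homogeneous parameters $Q_{ij}(u,v)$ are arbitrary unless we say otherwise. Modules are finite-dimensional with nilpotent dots, and we ignore gradings.

We write $M\circ N=\Ind M\boxtimes N$, and $\one$ for the unit module. If $M$ is an $R(\nu)$-module then $|M|$ is the height of $\nu$. A \emph{word} of $M$ is an $\bi$ with $1_\bi M\neq0$. The module $M\circ N$ is the direct sum of the subspaces $\psi_w(M\boxtimes N)$ over shuffles $w$, so its words are the shuffles of words of $M$ and $N$.

Let $L(j^n)$ be the simple $R(n\alpha_j)$-module. Let $\ep_j(M)$ be the largest $n$ such that a word of $M$ ends in $j^n$. For simple $M$ we have \cite{KL1}
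\[
\cosoc\bigl(M\circ L(j^n)\bigr)=\tf_j^{\,n}M,\qquad
\Res_{\nu-m\alpha_j,m\alpha_j}M\cong\te_j^{\,m}M\boxtimes L(j^m)\quad\text{for }m=\ep_j(M).
\]
The mirror images of these notions are written $\ep_j^\vee$, $\tf_j^\vee$, $\te_j^\vee$. The functor $e_j^\vee$ restricts to the words beginning with $j$ and deletes that letter.

Let $\Rep^\Lambda$ be the category of modules killed by all $x_1^{\langle h_{i_1},\Lambda\rangle}1_\bi$, and let $\pr_\Lambda M$ be the largest quotient of $M$ in $\Rep^\Lambda$. A simple module $M$ lies in $\Rep^\Lambda$ if and only if $\ep_j^\vee(M)\le\langle h_j,\Lambda\rangle$ for all $j$. The simple $R$-modules form the crystal $B(\infty)$. Those in $\Rep^\Lambda$ form $B(\Lambda)$, with $\varphi_j(M)=\ep_j(M)+\langle h_j,\Lambda-\nu\rangle$ \cite{LV}.

\subsection{Jump}
For a simple $R(\nu)$-module $N$ put $\jump_j(N)=\ep_j(N)+\ep_j^\vee(N)-\langle h_j,\nu\rangle\ge0$. The following hold in every symmetrizable type; see \cite{LV} and \cite[Lemmas 4.9 and 4.11]{V}.
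\begin{enumerate}[(J1)]
\item $\jump_j(\tf_jN)=\jump_j(\tf_j^\vee N)=\max\{0,\jump_j(N)-1\}$.
\item If $\jump_j(N)=0$, then $N\circ L(j)$ is simple and $\tf_jN\cong\tf_j^\vee N$.
\item If $\jump_j(N)>0$, then $\ep_j(\tf_j^\vee N)=\ep_j(N)$. If $\jump_j(N)>1$, then $\tf_j\tf_j^\vee N\cong\tf_j^\vee\tf_jN$.
\end{enumerate}

\subsection{Categorical actions}
Let $\cC$ be a $\Bbbk$-linear abelian category with objects of finite length and finite-dimensional Hom spaces. By a \emph{categorical action} on $\cC$ we mean an integrable 2-representation, in the sense of \cite{R08}, on which the dots act nilpotently; see also \cite{BD}. The category $\Rep^\xi$ with its restriction functors is an example for every dominant $\xi$ \cite{KK,Web}. We need only the following properties.
\begin{enumerate}[(C1)]
\item There are exact functors $E_i$ with left adjoints $F_i$, and natural transformations $x\colon E_i\to E_i$ and $\psi\colon E_iE_j\to E_jE_i$. Writing $E_\bi=E_{i_1}\cdots E_{i_n}$, these make $E^\gamma Y=\bigoplus_{\bi\in\Seq(\gamma)}E_\bi Y$ an $R(\gamma)$-module in $\cC$.
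\item $E_iF_jY$ is the sum of the image of the mate $F_jE_iY\to E_iF_jY$ of $\psi$ and, when $i=j$, the images of the maps $x^n\eta\colon Y\to E_iF_iY$ for $n\ge0$. Here $\eta$ is the unit of the adjunction.
\item The simple objects form a crystal $B(\cC)$, with $\te_jY=\soc E_jY$ and $\tf_jY=\cosoc F_jY$. If $a=\ep_j(Y)$, then $E_j^{a+1}Y=0$ and $E_j^aY\cong\te_j^{\,a}Y\boxtimes L(j^a)$. Every simple quotient of $F_j^nY$ is isomorphic to $\tf_j^{\,n}Y$.
\end{enumerate}
Property (C2) is part of the defining isomorphisms of a 2-representation, and (C3) is \cite[Proposition 5.20]{CR}.

For simple objects $X,Y$ of $\cC$ define the \emph{skew module}
\begin{equation}\label{eq-skew}
T_\gamma(Y/X)=\Hom_\cC(E^\gamma Y,X)^*.
\end{equation}
It is a finite-dimensional left $R(\gamma)$-module. If $\cC=\Rep^\xi$, it does not depend on $\xi$, and it is $Y$ itself when $X=\one$ and $Y$ is an $R(\gamma)$-module.

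\section{Framed modules}\label{sec-framed}

Throughout this section we fix a dominant weight $\Lambda'$ and a categorical action on $\cC$.

\subsection{An extra vertex}
Add a vertex $*$ to the Cartan datum, with $(\alpha_*,\alpha_*)=2$ and $\langle h_i,\alpha_*\rangle=-\langle h_i,\Lambda'\rangle$. Set $Q_{i*}(u,v)=u^{\langle h_i,\Lambda'\rangle}+v^{(\alpha_i,\Lambda')}$ if $\langle h_i,\Lambda'\rangle>0$, and $Q_{i*}=1$ otherwise. Let $\tR$ be the part of the enlarged KLR algebra with exactly one strand labelled $*$, modulo the dot on that strand, which is central. The letter $\bw$ always denotes a word containing $*$ exactly once, and $\rho(\bw)$ is the number of letters to the right of $*$. The letters $\bb,\bi,\bj$ denote words in $I$.

A module $M\in\Rep^{\Lambda'}$ gives an $\tR$-module $M^+$: put $*$ in front of every word and let $\psi_1$ act by zero. The relation for $\psi_1^2$ is exactly the cyclotomic relation. If $M$ is simple then so is $M^+$, and
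\begin{equation}\label{eq-jump}
\jump_j(M^+)=\varphi_j(M)\qquad(j\in I),
\end{equation}
where $\varphi_j$ is computed in $B(\Lambda')$.

Let $1_*$ be the sum of the idempotents whose word begins with $*$. By the basis theorem $1_*\tR1_*=R$. For any $R$-module $Z$, in vector spaces or in $\cC$, we have
\begin{equation}\label{eq-star}
1_*(Z\circ M^+)\cong Z\circ M.
\end{equation}
Indeed, move the strand $*$ to the far left. Dots and crossings of $Z$ slide through it with no error term, because no other strand has its label. The resulting map from $Z\circ M$ is bijective on the shuffle bases.

\begin{definition}
A \emph{framed module} $L$ is a family of objects $L_\bw\in\cC$ with an action of $\tR$, for which $L_\bw$ is the image of $1_\bw$, together with isomorphisms $E_iL_\bw\cong L_{i\bw}$. We require that under these isomorphisms $E_i(y)$ corresponds to $1_i\otimes y$ for $y\in\tR$. We also require that $x$ on $E_iL_\bw$ and $\psi$ on $E_iE_jL_\bw$ correspond to $x_1$ and $\psi_1$.
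\end{definition}

Framed modules form an abelian category, since the $E_i$ are exact. We call $\bw$ a word of $L$ if $L_\bw\ne0$. For $\nu\in Q^+$ set
\[
(\Res_\nu L)_\bw=\bigoplus_{\bj\in\Seq(\nu)}L_{\bw\bj}.
\]
This is a framed module with a commuting action of $R(\nu)$. For $j\in I$, let $\ep_j(L)$ be the supremum of the $n$ with $\Res_{n\alpha_j}L\neq0$.

\subsection{Generating submodules}
Call a family of subobjects $K_\bw\subseteq L_\bw$ \emph{stable} if it is preserved by $\tR$ and $E_iK_\bw\subseteq K_{i\bw}$ for all $i$ and $\bw$. It is a framed submodule when all these inclusions are equalities. The $\tR$-span of a family that satisfies the inclusions is stable. This gives two sources of stable families.
\begin{enumerate}[(S1)]
\item Let $Y\in\cC$, let $N$ be an $\tR$-module, and let $Y\boxtimes N\to L$ be $\tR$-linear. Apply each $E^\gamma$ and induce. With $E^\bullet Y=\bigoplus_\gamma E^\gamma Y$, we get a map $E^\bullet Y\circ N\to L$, and its image is stable.
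\item Let $K$ be framed, let $N$ be an $R(\nu)$-module, and let $K\boxtimes N\to\Res_\nu L$ be an $R(\nu)$-linear morphism. Then the image of $K\circ N\to L$ is stable.
\end{enumerate}

\begin{lemma}\label{lem-closure}
Let $K$ be a stable family in $L$. Let $\widehat K_\bw$ be the smallest subobject $U\subseteq L_\bw$ such that $K_{\bb\bw}\subseteq E_\bb U$ for all words $\bb$, including the empty one. Then $\widehat K$ is a framed submodule. In particular, if $L$ is simple and $K\neq0$, then $\widehat K=L$, and $L_\bw=0$ whenever $K_{\bb\bw}=0$ for all $\bb$.
\end{lemma}

\begin{proof}
Put
\[
K'_\bw=K_\bw+\sum_j\im(F_jK_{j\bw}\to L_\bw),
\]
where the maps are adjoint to the inclusions $K_{j\bw}\subseteq E_jL_\bw$. By naturality $K'$ is preserved by $\tR$.

Apply $E_i$ to the $j$th image. By (C2), the result is a sum of images of maps of two kinds. The first is the map $F_jE_iK_{j\bw}\to L_{i\bw}$ adjoint to
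\[
E_iK_{j\bw}\subseteq K_{ij\bw}\xrightarrow{\ \psi_1\ }K_{ji\bw}\subseteq E_jL_{i\bw},
\]
and its image lies in $K'_{i\bw}$. The others occur when $i=j$. They are the maps $x_1^n\colon K_{i\bw}\to L_{i\bw}$, whose images lie in $K_{i\bw}$. Hence $K'$ is stable.

By adjunction, $\widehat K$ is the union of $K\subseteq K'\subseteq K''\subseteq\cdots$. So $\widehat K$ is stable, and $\widehat K_{j\bw}\subseteq E_j\widehat K_\bw$ by construction.
\end{proof}

\subsection{Simple framed modules}
Let $Y\in\cC$ and $M\in\Rep^{\Lambda'}$ be simple, and put $\Delta(Y,M)=E^\bullet Y\circ M^+$. Every word of $M^+$ begins with $*$. So if a shuffle begins with $i\in I$, that letter comes from $E^\bullet Y$. This gives isomorphisms $E_i\Delta(Y,M)_\bw\cong\Delta(Y,M)_{i\bw}$, which make $\Delta(Y,M)$ a framed module.

For a nonzero framed module $L$, let $m$ be the least value of $\rho$ on its words. The \emph{bottom} of $L$ is $\bigoplus_{|\bj|=m}L_{*\bj}$. It is a nonzero $R$-module in $\cC$.

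\begin{lemma}\label{lem-simple}
The framed module $\Delta(Y,M)$ has a unique simple quotient $L(Y,M)$. Its bottom is $Y\boxtimes M$, and its endomorphism ring is $\Bbbk$. Every simple framed module has this form.
\end{lemma}

\begin{proof}
All words of $\Delta(Y,M)$ have $\rho\ge|M|$, and the part with $\rho=|M|$ is $E^\bullet Y\boxtimes M^+$. So the bottom is $Y\boxtimes M$. This is a simple $R$-module in $\cC$, and it generates $\Delta(Y,M)$. A submodule is therefore proper exactly when it meets the bottom in zero. Hence the sum of all proper submodules is proper. An endomorphism of the quotient is determined by its effect on the bottom, so it is a scalar.

Now let $L$ be simple. The crossing $\psi_1$ kills its bottom, by minimality of $m$. Hence the bottom satisfies the cyclotomic relation for $\Lambda'$, and it contains some $Y\boxtimes M$ with $Y$ and $M\in\Rep^{\Lambda'}$ simple. The inclusion $Y\boxtimes M^+\to L$ is $\tR$-linear, and (S1) gives a nonzero morphism $\Delta(Y,M)\to L$.
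\end{proof}

\begin{lemma}\label{lem-res}
Let $L$ be a simple framed module, let $J\subseteq I$, and let $\nu\in Q^+$ be supported on $J$. Suppose that $0\neq K\boxtimes N\subseteq\Res_\nu L$, where $N$ is an $R(\nu)$-module and $K$ is framed with $\ep_j(K)=0$ for all $j\in J$. Then $\Res_\nu L=K\boxtimes N$, both $K$ and $N$ are simple, and $\ep_j(L)=\ep_j(N)$ for $j\in J$.
\end{lemma}

\begin{proof}
Let $H$ be the image of $K\circ N\to L$. Then $L=\widehat H$ by (S2) and Lemma \ref{lem-closure}. No word of $K$ ends in a letter of $J$. So in a shuffle, any final segment of letters of $J$ comes entirely from $N$. It follows that $H_{\bw\bj}=K_\bw\boxtimes1_\bj N$ for $\bj\in\Seq(\nu)$, and that $H_{\bw j^n}=0$ for $j\in J$ and $n>\ep_j(N)$. Since $K_{\bb\bw}=E_\bb K_\bw$, both statements pass to $\widehat H$. This proves the first and last assertions. The first assertion applies equally to nonzero submodules of $K$ and $N$, so these are simple.
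\end{proof}

\subsection{The tensor product rule}
For a node $c=Y\otimes M$ of $B(\cC)\otimes B(\Lambda')$ write $L(c)=L(Y,M)$.

\begin{proposition}\label{prop-rule}
Let $j\in I$ and $n=\ep_j(c)$. Then $\ep_j(L(c))=n$ and
\[
\Res_{n\alpha_j}L(c)\cong L(\te_j^{\,n}c)\boxtimes L(j^n).
\]
\end{proposition}

\begin{proof}
Write $L=L(c)$, and put
\[
a=\ep_j(Y),\quad m=\ep_j(M),\quad a_0=\min\{a,\varphi_j(M)\},\quad Y_0=\te_j^{\,a}Y,\quad M_0=\te_j^{\,m}M.
\]
The tensor product rule gives $n=m+a-a_0$ and $\te_j^{\,n}c=\tf_j^{\,a_0}Y_0\otimes M_0$.

Consider the simple $\tR$-modules $N=(\tf_j^\vee)^aM^+$ and $N_0=(\tf_j^\vee)^{a_0}M_0^+$. By \eqref{eq-jump}, $\jump_j(M_0^+)=\varphi_j(M)+m\ge a_0+m$. So (J1) and (J3) give $\ep_j(N_0)=0$ and $(\tf_j^\vee)^{a_0}M^+\cong\tf_j^{\,m}N_0$. If $a>a_0$, this last module has jump zero, and (J2) applies to the remaining $a-a_0$ operators. In all cases $N\cong\tf_j^{\,n}N_0$. Thus $\ep_j(N)=n$, and the part of $N$ with words ending in $j^n$ is $N_0\boxtimes L(j^n)$.

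By (C3), $L$ contains $E_j^aY\boxtimes M^+\cong Y_0\boxtimes L(j^a)\boxtimes M^+$. This gives a nonzero $\tR$-linear map
\[
Y_0\boxtimes\bigl(L(j^a)\circ M^+\bigr)\to L.
\]
Let $U$ be the kernel of $L(j^a)\circ M^+\onto N$. The part of $L(j^a)\circ M^+$ with $\rho=|M|$ is $L(j^a)\boxtimes M^+$. It is simple over the parabolic subalgebra and it generates, so it meets $U$ in zero. Thus all words of $U$ have $\rho>|M|$, and the same holds for $E^\bullet Y_0\circ U$. Since $L$ has a word with $\rho=|M|$, (S1) and Lemma \ref{lem-closure} show that $Y_0\boxtimes U$ maps to zero. We conclude that $Y_0\boxtimes N\subseteq L$.

No word of $E^\bullet Y_0$ ends in $j$. So no word of $E^\bullet Y_0\circ N$ ends in $j^{n+1}$. By (S1) and Lemma \ref{lem-closure}, neither does any word of $L$. Hence $\ep_j(L)=n$.

Let $L'=\Hom_{R(n\alpha_j)}(L(j^n),\Res_{n\alpha_j}L)$. This is a framed module with $\ep_j(L')=0$, and it contains $Y_0\boxtimes N_0$. Lemma \ref{lem-res} with $J=\{j\}$ shows that $L'$ is simple and $\Res_{n\alpha_j}L=L'\boxtimes L(j^n)$.

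It remains to identify $L'$. All words of $N_0$ have $\rho\ge|M_0|$, so by (S1) and Lemma \ref{lem-closure} the same is true of $L'$. Moreover $N_0$ contains $L(j^{a_0})\boxtimes M_0^+$. Writing $L'=L(Y',M')$ by Lemma \ref{lem-simple}, we obtain $|M'|=|M_0|$ and
\[
Y_0\boxtimes L(j^{a_0})\boxtimes M_0\subseteq E_j^{a_0}Y'\boxtimes M'.
\]
Therefore $M'\cong M_0$, and $Y'\cong\tf_j^{\,a_0}Y_0$ by adjunction and (C3).
\end{proof}

\begin{theorem}\label{thm-general}
Let $X\in\cC$ be simple, with $\ep_j(X)\le\langle h_j,\Lambda'\rangle$ for all $j$. Suppose that
\[
\tf_{j_d}\cdots\tf_{j_1}(X\otimes\one)=Y\otimes M\neq0\quad\text{in }B(\cC)\otimes B(\Lambda').
\]
Let $A=\tf_{j_d}\cdots\tf_{j_1}\one$. Define $\nu$ and $\gamma$ so that $A$ is an $R(\nu)$-module and $M$ is an $R(\nu-\gamma)$-module. Then
\begin{equation}\label{eq-res}
\Res_\nu L(Y,M)\cong L(X,\one)\boxtimes A,
\end{equation}
and there is a surjection $T_\gamma(Y/X)\circ M\onto A$.
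\end{theorem}

\begin{proof}
Put $L_0=L(X,\one)$. By \eqref{eq-tensor} and Proposition \ref{prop-rule}, $\ep_j(L_0)=0$ for all $j$.

We prove \eqref{eq-res} by induction on $d$, the case $d=0$ being trivial. Suppose it holds for $c=Y\otimes M$ and $A$, and that $\tf_jc\ne0$. Lemma \ref{lem-res} with $J=I$ and Proposition \ref{prop-rule} give $\ep_j(A)=\ep_j(L(c))=\ep_j(c)$. Call this number $n$, and put $c_0=\te_j^{\,n}c$ and $A_0=\te_j^{\,n}A$. Take the part of \eqref{eq-res} with words ending in $j^n$ and cancel $L(j^n)$. By Proposition \ref{prop-rule} we get
\[
\Res_{\nu-n\alpha_j}L(c_0)\cong L_0\boxtimes A_0.
\]
The same proposition gives $\Res_{(n+1)\alpha_j}L(\tf_jc)\cong L(c_0)\boxtimes L(j^{n+1})$. So there is a nonzero map
\[
L_0\boxtimes\bigl(A_0\circ L(j^{n+1})\bigr)\to\Res_{\nu+\alpha_j}L(\tf_jc).
\]
As $L_0$ is simple with $\End L_0=\Bbbk$, the image is $L_0\boxtimes N$ for some quotient $N$ of $A_0\circ L(j^{n+1})$. By Lemma \ref{lem-res} the map is onto and $N$ is simple. Hence $N\cong\tf_j^{\,n+1}A_0\cong\tf_jA$, which completes the induction.

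Evaluating \eqref{eq-res} at the word $*$ gives
\begin{equation}\label{eq-eval}
\bigoplus_{\bj\in\Seq(\nu)}L(Y,M)_{*\bj}\cong X\boxtimes A.
\end{equation}
By \eqref{eq-star}, the corresponding part of $\Delta(Y,M)$ is $E^\gamma Y\circ M$. So $E^\gamma Y\circ M\onto X\boxtimes A$. Now apply the right exact functor $\Hom_\cC(-,X)^*$, which commutes with induction.
\end{proof}

\subsection{The case $X=\one$}
Let $A=\tf_{j_d}\cdots\tf_{j_1}\one$ be any simple $R$-module. In $B(\infty)\otimes B(\Lambda')$ the operators $\tf_j$ never give zero, so we may write $\tf_{j_d}\cdots\tf_{j_1}(\one\otimes\one)=T\otimes M$. We call $(T,M)$ the \emph{$\Lambda'$-factorization} of $A$. Part (2) below shows that it depends only on $A$.

\begin{proposition}\label{prop-min}
Let $(T,M)$ be the $\Lambda'$-factorization of $A$.
\begin{enumerate}
\item $A\cong\cosoc(T\circ M)$.
\item Suppose $A$ is a composition factor of $T'\circ M'$, where $T'$ is any module and $M'\in\Rep^{\Lambda'}$ is simple. Then $|M'|\le|M|$. If equality holds, then $M'\cong M$ and $T$ is a composition factor of $T'$.
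\end{enumerate}
\end{proposition}

\begin{proof}
Take $\cC=\Rep^\xi$ with $\xi$ so large that $T\in\Rep^\xi$. The $\tR$-module $V=T\circ M^+$ has a simple cosocle $\overline V$, because its part with $\rho=|M|$ is $T\boxtimes M^+$, which is simple over the parabolic subalgebra and generates. Any quotient $V'$ of $V$ defines a framed module by $V'_\bw=\bigoplus_\bb1_{\bb\bw}V'$, and $V$ itself defines $\Delta(T,M)$. So the framed module of $\overline V$ surjects onto $L(T,M)$. By \eqref{eq-eval} with $X=\one$, the $R$-module $1_*\overline V$ surjects onto $A$. It is simple or zero, so $1_*\overline V\cong A$.

(1) We have $T\circ M\cong1_*V$ by \eqref{eq-star}. If $U$ is a proper submodule of $1_*V$, then $1_*\tR U=U$, so $\tR U$ is a proper submodule of $V$. Hence $U$ lies in the kernel of $1_*V\onto1_*\overline V$.

(2) Up to isomorphism, $\overline V$ is the only simple $\tR$-module with $1_*\overline V\cong A$. So by \eqref{eq-star} it is a composition factor of $T'\circ(M')^+$. The words of the latter have $\rho\ge|M'|$, and its part with $\rho=|M'|$ is $T'\boxtimes(M')^+$. The part of $\overline V$ with $\rho=|M|$ is $T\boxtimes M^+$. Comparing these proves the claim.
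\end{proof}

\section{A categorical action with crystal $B^{r,s}$}\label{sec-KR}

In this section the type is $A^{(1)}_{\ell-1}$, the field is $\C$, and
\begin{equation}\label{eq-param}
Q_{i,i+1}(u,v)=u-v\quad(\ell>2),\qquad Q_{01}(u,v)=-(u-v)^2\quad(\ell=2),
\end{equation}
with $Q_{ij}=1$ for distinct nonadjacent $i,j$. For these parameters the $R^\Lambda(\nu)$ are blocks of cyclotomic Hecke algebras \cite{BK}.

We use two theorems of Rouquier.
\begin{enumerate}[(R1)]
\item Suppose exact biadjoint functors $E_i,F_i$ on a finite length category, compatible with a weight decomposition, carry a KLR action. If they induce an integrable representation on the Grothendieck group, with those weights, then they define a 2-representation \cite[Theorem 5.30]{R08}.
\item Suppose an integrable additive, idempotent complete 2-representation with nilpotent dots is generated by an object $O$ of weight $\lambda$, with $\End O=\C$ and $E_iO=0$ for all $i$. Then it is equivalent to the category of projective $R^\lambda$-modules. See \cite[\S5.1]{R08}, \cite[Theorem 4.25]{R12} and \cite[Proposition 3.2]{LW}.
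\end{enumerate}
Our weights are the $\mu\in\mathbb N^\ell$ with sum $rs$, where $\langle h_i,\mu\rangle=\mu_i-\mu_{i+1}$ and indices are read modulo $\ell$. To obtain affine weights, take one copy of the $\mu$ category for each lift of $\mu$.

\subsection{Bimodules}
Divide the variables $z_1,\dots,z_{rs}$ into blocks of sizes $\mu_1,\dots,\mu_\ell$. Let $S_\mu$ be the local ring of formal power series that are symmetric in each block. Let $p_a(u)\in S_\mu[u]$ be the monic polynomial whose roots are the variables in block $a$.

For $a\neq b$, let $G_{ab}$ be the functor of tensoring over $S_\mu$ with $S_\mu[x]/(p_a(x))$. It \emph{moves} the variable $x$ from block $a$ to block $b$: the target ring $S_{\mu'}$ acts through the polynomials $p_a(u)/(u-x)$ and $(u-x)p_b(u)$, the other $p_c$ being unchanged. The ring $S_\mu[x]/(p_a(x))$ is generated over each of $S_\mu$ and $S_{\mu'}$ by $x$, subject to one monic relation. So it is a free Frobenius extension of both, and $G_{ab}$ and $G_{ba}$ are biadjoint. Put
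\[
E_i=G_{i+1,i},\qquad F_i=G_{i,i+1}.
\]

\begin{lemma}\label{lem-bimod}
These bimodules satisfy the relations of a 2-representation with parameters \eqref{eq-param}.
\end{lemma}

\begin{proof}
The bimodule $E_\bi$ is the quotient of $S_\mu[x_1,\dots,x_n]$ by $n$ successive monic equations, so it is free over $S_\mu$. Over the fraction field of $\C[[z]]$ each equation has distinct roots. So the ideal of relations consists of the polynomials vanishing on a finite set $\Omega_\bi$. This is the set of tuples $(x_1,\dots,x_n)$ of variables $z_k$ for which the moves prescribed by $\bi$ can be made, starting with $x_n$.

The polynomial representation of the KLR algebra \cite[\S3.2]{R08} is given by
\[
\psi_k1_\bi f=
\begin{cases}
(f-s_kf)/(x_k-x_{k+1})&\text{if }i_k=i_{k+1},\\
(x_k-x_{k+1})\,s_kf&\text{if }i_k=i_{k+1}+1,\\
s_kf&\text{otherwise,}
\end{cases}
\]
where $s_k$ exchanges $x_k$ and $x_{k+1}$. Two consecutive moves of different variables can be interchanged. A point of $\Omega_{s_k\bi}$ can have $x_k=x_{k+1}$ only in the second case, and there $\psi_k1_\bi f$ vanishes at that point. So these operators preserve the ideals of relations. They commute with both ring actions, since interchanging two moves does not change the final blocks. This gives the KLR action.

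On the Grothendieck group of finite length modules, $[E_i]$ and $[F_i]$ multiply the class of the simple $S_\mu$-module by $\mu_{i+1}$ and $\mu_i$ and change its weight. This is the evaluation representation $\mathrm{Sym}^{rs}\C^\ell$. By (R1), the maps that a 2-representation must invert are invertible on finite length modules. They are maps of free $S_\mu$-modules of finite rank, so they are isomorphisms by Nakayama's lemma.
\end{proof}

For distinct $a,b,c$ there is an exact sequence of bimodules
\begin{equation}\label{eq-ses}
0\to G_{ab}G_{bc}\xrightarrow{\ y-x\ }G_{bc}G_{ab}\to G_{ac}\to0.
\end{equation}
Here $x$ is the variable leaving block $a$ and $y$ is the variable entering block $c$. The three terms are the quotients of $S_\mu[x,y]/(p_a(x))$ by $p_b(y)$, by $(y-x)p_b(y)$ and by $y-x$.

\subsection{Matrix factorizations}
Let $W=z_1^{s+1}+\dots+z_{rs}^{s+1}$. If $rs$ is odd, adjoin one more power series variable $t$ to every ring and add $t^2$ to $W$. Let $\cH_\mu$ be the category of finite rank matrix factorizations of $W$ over $S_\mu$. As morphisms we take the total cohomology, even and odd, of the Hom complexes, so that every object is isomorphic to its parity shift. The left and right actions of $W$ on our bimodules agree. So by Lemma \ref{lem-bimod}, $\bigoplus_\mu\cH_\mu$ is an additive 2-representation.

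Write $W$ in terms of the elementary symmetric functions $c_1,c_2,\dots$ of each block, using Newton's identities.
\begin{itemize}
\item A block of size greater than $s$ contributes the linear term $\pm(s+1)c_{s+1}$. Partial derivatives of $W$ act null-homotopically, so $\cH_\mu=0$ if some $\mu_a>s$.
\item A block of size $s$ contributes no linear term, and its quadratic part is the nondegenerate form $\pm\frac{s+1}2\sum_{k=1}^sc_kc_{s+1-k}$. So if all $\mu_a\in\{0,s\}$, then $W$ is a nondegenerate singularity in an even number of variables. By the Morse lemma and Kn\"orrer periodicity \cite{Kn}, $\cH_\mu$ is then equivalent to finite-dimensional vector spaces.
\end{itemize}

\begin{proposition}\label{prop-KR}
There is a categorical action of type $A^{(1)}_{\ell-1}$, with parameters \eqref{eq-param}, whose crystal is $B^{r,s}$.
\end{proposition}

\begin{proof}
Let $O$ be the indecomposable object of weight $(s^r,0^{\ell-r})$. Then $\End O=\C$, and $E_iO=0$ for $i\neq0$. Let $\cP$ be the additive Karoubi envelope of the objects obtained from $O$ by applying the $F_i$ with $i\ne0$. The commutation relations show that $\cP$ is preserved by the $E_i$ with $i\neq0$.

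By adjunction, each Hom space in $\cP$ is computed in the weight of $O$, so it is finite-dimensional. The maximal ideal of $S_\mu$ therefore acts nilpotently, and so do the dots, as $p_a(x)=0$. By (R2), $\cP$ is the category of projective modules over the cyclotomic KLR algebra of $\mathfrak{sl}_\ell$ with highest weight $s\varpi_r$.

We claim that $E_0=G_{1\ell}$ preserves $\cP$. Since $E_0F_i\cong F_iE_0$ for $i\neq0$, it suffices to show that $G_{ac}O\in\cP$ for $1\le a<c\le\ell$. We use induction on $c-a$, the case $c=a+1$ being clear. Applied to $O$, the sequence \eqref{eq-ses} gives a distinguished triangle of matrix factorizations. Let $c-a\ge2$.
\begin{itemize}
\item If $a+1\le r$, take $b=a+1$. Block $b$ already has size $s$, so $G_{ab}O=0$. Hence $G_{ac}O\cong F_aG_{a+1,c}O$.
\item If $a+1>r$, take $b=c-1$. Block $b$ is empty, so $G_{bc}O=0$. Hence $G_{ac}O\cong F_{c-1}G_{a,c-1}O$.
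\end{itemize}
This proves the claim. The category $\cP$ is also generated under the $E_i$, $i\ne0$, by its indecomposable object of lowest weight $(0^{\ell-r},s^r)$. So the same argument, with the order of the blocks reversed, shows that $F_0$ preserves $\cP$.

Let $\cC$ be the category of finite-dimensional modules over $\cP$. The biadjoint functors $E_i,F_i$ for $i\in I$ extend to a categorical action on $\cC$. The character of its Grothendieck group is the Schur polynomial of the $r\times s$ rectangle, which is symmetric in the $\ell$ blocks. So this group is irreducible for the copy of $\mathfrak{sl}_\ell$ indexed by $I\setminus\{k\}$, for each $k$. By (R2) and \cite{LV}, there is a weight preserving isomorphism $\phi_k\colon B(\cC)\to B^{r,s}$ of $(I\setminus\{k\})$-crystals.

The map $\phi_0\phi_1^{-1}$ is a weight preserving automorphism of $B^{r,s}$ as an $(I\setminus\{0,1\})$-crystal. Branching from $\mathfrak{gl}_\ell$ to $\mathfrak{gl}_1\times\mathfrak{gl}_{\ell-1}$ is multiplicity free, so this automorphism is the identity. Thus $\phi_0=\phi_1$ commutes with all the crystal operators.
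\end{proof}

\section{Main theorems}

Fix dominant weights $\Lambda,\Lambda'$ and a strict embedding
\[
\cT\colon B(\Lambda)\to\cB\otimes B(\Lambda'),
\]
for instance an isomorphism \eqref{eq-iso}. By \eqref{eq-tensor}, $\cT(\one)=b_0\otimes\one$ for a node $b_0$ with $\ep_j(b_0)\le\langle h_j,\Lambda'\rangle$ for all $j$. For a simple $R(\nu)$-module $A\in\Rep^\Lambda$ we write $\cT(A)=b\otimes M$, and we define $\gamma$ so that $M$ is an $R(\nu-\gamma)$-module.

\begin{theorem}\label{thm-main}
Assume one of the following.
\begin{enumerate}[(a)]
\item $\cB=B^{r,s}$ in type $A^{(1)}_{\ell-1}$, for any $r$ and $s$, with $\Bbbk=\C$ and parameters \eqref{eq-param}.
\item $\cB=B^{r,1}$ in any affine type.
\item $\cB$ is the crystal of a categorical action, in any symmetrizable type.
\end{enumerate}
Then there are finite-dimensional $R(\gamma)$-modules $T(b,\gamma)$, depending on $A$ only through $b$ and $\gamma$, such that for every simple $A\in\Rep^\Lambda$ there is a surjection
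\[
\Ind T(b,\gamma)\boxtimes M\onto A.
\]
In cases (a) and (c), $T(b,\gamma)$ is the skew module $T_\gamma(b/b_0)$ of \eqref{eq-skew}.
\end{theorem}

\begin{proof}
Write $A=\tf_{j_d}\cdots\tf_{j_1}\one$, so that $b\otimes M=\tf_{j_d}\cdots\tf_{j_1}(b_0\otimes\one)$. Case (c) is then Theorem \ref{thm-general}, and (a) follows from it by Proposition \ref{prop-KR}.

For (b), fix a lift $\hat b_0\in B(\varpi_r)$ of $b_0$. By (K1), (K2) and \eqref{eq-inert}, we may identify $\hat b_0$ with $u_{-\infty}\otimes t_\lambda\otimes X$ for a simple $R$-module $X$. By \eqref{eq-tensor}, $\ep_j(X)\le\ep_j(b_0)\le\langle h_j,\Lambda'\rangle$. Associativity and \eqref{eq-inert} give
\begin{equation}\label{eq-lift}
\tf_{j_d}\cdots\tf_{j_1}(\hat b_0\otimes\one)=u_{-\infty}\otimes t_\lambda\otimes Y\otimes M,
\qquad Y\otimes M=\tf_{j_d}\cdots\tf_{j_1}(X\otimes\one),
\end{equation}
where $Y\otimes M\in B(\infty)\otimes B(\Lambda')$. The node $u_{-\infty}\otimes t_\lambda\otimes Y$ is the lift of $b$ of weight $\operatorname{wt}(\hat b_0)-\gamma$. So $Y$ depends only on $b$ and $\gamma$. Put $T(b,\gamma)=T_\gamma(Y/X)$, and apply Theorem \ref{thm-general} to $\cC=\Rep^\xi$, with $\xi$ so large that $Y\in\Rep^\xi$.
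\end{proof}

\begin{theorem}\label{thm-cosoc}
Let $\cB=B^{r,1}$ in any affine type. Assume that either
\begin{enumerate}[(i)]
\item $b_0$ is extremal, or
\item $\Lambda=\Lambda_i$ and $\tf_ib_0$ is extremal.
\end{enumerate}
Then the modules $T(b,\gamma)$ can be chosen simple, and
\[
A\cong\cosoc\pr_\Lambda\Ind T(b,\gamma)\boxtimes M.
\]
In case (i) the functor $\pr_\Lambda$ may be omitted. If $A=\tf_{j_d}\cdots\tf_{j_1}\one$, then $T(b,\gamma)$ is obtained from $\one$ by applying, in order, those $\tf_{j_k}$ that act on the first factor in $\tf_{j_d}\cdots\tf_{j_1}(b_0\otimes\one)$.
\end{theorem}

\begin{proof}
(i) By (K2) we can take $X=\one$ in \eqref{eq-lift}. Then $T(b,\gamma)=Y$, and $(Y,M)$ is the $\Lambda'$-factorization of $A$. Apply Proposition \ref{prop-min}(1).

(ii) We may assume $A\neq\one$, so $j_1=i$. Let $D\neq\one$ be a simple module in $\Rep^{\Lambda_i}$. All its words begin with $i$ and none begins with $ii$. So $e_i^\vee D$ is simple and determines $D$. If $\tf_jD\in\Rep^{\Lambda_i}$, then restricting $D\boxtimes L(j)\subseteq\Res\tf_jD$ gives
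\begin{equation}\label{eq-commute}
e_i^\vee\tf_jD\cong\tf_je_i^\vee D.
\end{equation}
In particular $e_i^\vee A\cong\tf_{j_d}\cdots\tf_{j_2}\one$.

We have
\[
1=\varphi_i(b_0\otimes\one)=\varphi_i(b_0)+\langle h_i,\Lambda'\rangle-\ep_i(b_0)
\]
and $\varphi_i(b_0)\ge1$. So $\ep_i(b_0)=\langle h_i,\Lambda'\rangle$, and the first operator acts on $b_0$. Now apply \eqref{eq-lift}, starting from the extremal node $\tf_i\hat b_0$ with $X=\one$. It shows that the $\Lambda'$-factorization of $e_i^\vee A$ is $(Y,M)$, where $Y$ depends only on $b$ and $\gamma$. By Proposition \ref{prop-min}, $e_i^\vee A\cong\cosoc(Y\circ M)$.

It follows that $L(i)\boxtimes Y\boxtimes M\subseteq\Res A$, and so $\ep_i^\vee(Y)=0$. Over $R(\gamma)\otimes R(\nu-\gamma)$ this subspace generates $T\boxtimes M$, where $T\in\Rep^{\Lambda_i}$ is a nonzero quotient of $L(i)\circ Y$. All words of $T$ begin with $i$, and $e_i^\vee(L(i)\circ Y)=Y$. Hence $e_i^\vee T=Y$, and $T=\tf_i^\vee Y$ is simple. Put $T(b,\gamma)=T$. Frobenius reciprocity gives $T\circ M\onto A$.

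For every simple $R(\nu)$-module $D\in\Rep^{\Lambda_i}$, Frobenius reciprocity also gives an injection
\[
\Hom(T\circ M,D)\hookrightarrow\Hom(Y\circ M,e_i^\vee D).
\]
The right side is one-dimensional if $D\cong A$ and zero otherwise. This proves the statement about the cosocle.

Finally, suppose a later operator $\tf_j$ acts on the first factor. It replaces $Y$ by $\tf_jY$, and so it replaces $T$ by a simple module $T'\in\Rep^{\Lambda_i}$ with $e_i^\vee T'=\tf_jY$. Applying \eqref{eq-commute} to $D=\te_jT'$ gives $e_i^\vee\te_jT'\cong Y$. Thus $T'\cong\tf_jT$.
\end{proof}

\begin{remark}
Hypothesis (i) always holds in type $A$, where every node of $B^{r,1}$ is extremal. Suppose more generally that $\Lambda=\Lambda_i$ and that the nonzero weights of $B^{r,1}$ form one Weyl group orbit. Then $\tf_ib_0\neq0$, and one of $b_0$ and $\tf_ib_0$ has nonzero weight, so (i) or (ii) holds. This covers $B^{1,1}$ in all nonexceptional types, as well as the adjoint crystals in types $D^{(1)}$ and $E^{(1)}$.
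\end{remark}

\subsection{Vazirani's conjecture}
In type $A^{(1)}_{\ell-1}$, let $T_{i;k}$ be the one-dimensional module with word $(i,i+1,\dots,i+k-1)$. For a simple module $A\neq\one$ in $\Rep^{\Lambda_i}$ put $A_t=\te^\vee_{i+t-1}\cdots\te^\vee_iA$. Following \cite[Theorem 6.1]{V}, let $r(A)$ be the least $t\ge1$ for which $A_t$ is a simple module in $\Rep^{\Lambda_{i-1}}$, and put $\mathcal R(A)=A_{r(A)}$. Reversing the cyclic order on $I$ defines $S_{i;k}$, $c(A)$ and $\cC(A)$ in the same way.

\begin{corollary}\label{cor-conj}
Over any algebraically closed field, and for any parameters,
\[
A\cong\cosoc\Ind T_{i;r(A)}\boxtimes\mathcal R(A)\cong\cosoc\Ind S_{i;c(A)}\boxtimes\cC(A).
\]
In particular, \cite[Conjecture 6.3]{V} holds.
\end{corollary}

\begin{proof}
Take $\cB=B^{1,1}$ and $\Lambda'=\Lambda_{i-1}$. The only path of length $k$ from $b_0$ has colors $i,i+1,\dots,i+k-1$. By Theorem \ref{thm-cosoc}(i) and its proof, the $\Lambda'$-factorization of $A$ is $(T_{i;k},M)$ for some $k$, and $A\cong\cosoc(T_{i;k}\circ M)$.

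We claim that for $0\le t\le k$ the $\Lambda'$-factorization of $A_t$ is $(T_{i+t;k-t},M)$. Assume this for some $t<k$, and put $j=i+t$. Then $A_t$ is a quotient of $L(j)\circ T_{j+1;k-t-1}\circ M$. So it is a quotient of $L(j)\circ A'$ for some composition factor $A'$ of $T_{j+1;k-t-1}\circ M$, and then $A'\cong\te_j^\vee A_t=A_{t+1}$. Let $(T_1,M_1)$ be the $\Lambda'$-factorization of $A_{t+1}$. Proposition \ref{prop-min}(2) gives $|M|\le|M_1|$. Since $A_t$ is a quotient of $(L(j)\circ T_1)\circ M_1$, it also gives $|M_1|\le|M|$. The case of equality proves the claim for $t+1$.

By Proposition \ref{prop-min}, a simple module lies in $\Rep^{\Lambda'}$ exactly when the first term of its $\Lambda'$-factorization is $\one$. Hence $r(A)=k$ and $\mathcal R(A)\cong M$. The second formula follows by relabelling $I$ by $j\mapsto-j$. Since $A\in\Rep^{\Lambda_i}$, applying $\pr_{\Lambda_i}$ to the induced modules does not change their cosocles, and this is the statement conjectured in \cite{V}.
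\end{proof}

\subsection{The action of the crystal operators}
The module $T(b,\gamma)$ does not depend on $M$. So Theorem \ref{thm-main} at once gives the analogue of \cite[Theorem 6.5]{V}. Whenever $\tf_jA\in\Rep^\Lambda$, there is a surjection
\[
\begin{array}{ll}
\Ind T(\tf_jb,\gamma+\alpha_j)\boxtimes M\onto\tf_jA&\quad\text{if }\ep_j(b)\ge\varphi_j(M),\\[2pt]
\Ind T(b,\gamma)\boxtimes\tf_jM\onto\tf_jA&\quad\text{if }\ep_j(b)<\varphi_j(M).
\end{array}
\]
The corresponding statement holds for $\te_j$. In the setting of Theorem \ref{thm-cosoc}, the module in the first line is $T(\tf_jb,\gamma+\alpha_j)=\tf_jT(b,\gamma)$.

For a single $A$, one can always replace $T(b,\gamma)$ by one of its composition factors. In general this cannot be done uniformly in $A$, and the cosocle need not be simple.

\begin{example}\label{ex-sharp}
Let $\ell\ge3$, $\cB=B^{1,3}$, $\Lambda=2\Lambda_1+\Lambda_2$ and $\Lambda'=2\Lambda_0+\Lambda_1$. Then $b_0$ is the one-row tableau $112$, and the tensor product rule gives
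\begin{gather*}
112\otimes\one\xrightarrow{\ 1\ }122\otimes\one\xrightarrow{\ 2\ }123\otimes\one,\\
112\otimes\one\xrightarrow{\ 2\ }113\otimes\one\xrightarrow{\ 1\ }113\otimes L(1)\xrightarrow{\ 1\ }123\otimes L(1).
\end{gather*}
So the modules $T_{1;2}=\tf_2\tf_1\one$ and $A=\tf_1^{\,2}\tf_2\one$ have the same node $b=123$ and the same $\gamma=\alpha_1+\alpha_2$.

Let $T$ be any module that satisfies the conclusion of Theorem \ref{thm-main} for both. Then $T\onto T_{1;2}$ and $T\circ L(1)\onto A$. The module $D=T_{1;2}\circ L(1)$ is simple by (J2), and its words are $(1,2,1)$ and $(1,1,2)$. So $D\in\Rep^\Lambda$, and $D\not\cong A$ because $\ep_1(A)=2$. It follows that $T$ is not simple. It also follows that $\pr_\Lambda(T\circ L(1))$ has the two distinct simple quotients $A$ and $D$.
\end{example}

\subsection{Other types}
Theorem \ref{thm-main} can be applied repeatedly. In type $A$ it therefore treats tensor products of KR crystals of a common level. It also realizes every simple $R^\Lambda$-module as a quotient of a product $T(b_1,\gamma_1)\circ\cdots\circ T(b_n,\gamma_n)$, where the $b_k$ are the entries of its path in the model of \cite{KMN1}.

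The case of $B^{r,s}$ with $s\ge2$ remains open outside type $A$, and in type $A$ for other fields or parameters. By Theorem \ref{thm-main}(c), it would follow from an analogue of Proposition \ref{prop-KR}.

\begin{thebibliography}{99}

\bibitem{AK} T. Akasaka and M. Kashiwara, \emph{Finite-dimensional representations of quantum affine algebras}, Publ. Res. Inst. Math. Sci. \textbf{33} (1997).

\bibitem{BD} J. Brundan and N. Davidson, \emph{Categorical actions and crystals}, Contemp. Math. \textbf{683} (2017); arXiv:1603.08938.

\bibitem{BK} J. Brundan and A. Kleshchev, \emph{Blocks of cyclotomic Hecke algebras and Khovanov--Lauda algebras}, Invent. Math. \textbf{178} (2009).

\bibitem{CR} J. Chuang and R. Rouquier, \emph{Derived equivalences for symmetric groups and $\mathfrak{sl}_2$-categorification}, Ann. of Math. \textbf{167} (2008).

\bibitem{KK} S.-J. Kang and M. Kashiwara, \emph{Categorification of highest weight modules via Khovanov--Lauda--Rouquier algebras}, Invent. Math. \textbf{190} (2012).

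\bibitem{KMN1} S.-J. Kang, M. Kashiwara, K. Misra, T. Miwa, T. Nakashima and A. Nakayashiki, \emph{Affine crystals and vertex models}, Internat. J. Modern Phys. A \textbf{7}, Suppl. 1A (1992).

\bibitem{KMN2} S.-J. Kang, M. Kashiwara, K. Misra, T. Miwa, T. Nakashima and A. Nakayashiki, \emph{Perfect crystals of quantum affine Lie algebras}, Duke Math. J. \textbf{68} (1992).

\bibitem{K94} M. Kashiwara, \emph{Crystal bases of modified quantized enveloping algebra}, Duke Math. J. \textbf{73} (1994).

\bibitem{K02} M. Kashiwara, \emph{On level-zero representations of quantized affine algebras}, Duke Math. J. \textbf{112} (2002).

\bibitem{KL1} M. Khovanov and A. Lauda, \emph{A diagrammatic approach to categorification of quantum groups I}, Represent. Theory \textbf{13} (2009).

\bibitem{KL2} M. Khovanov and A. Lauda, \emph{A diagrammatic approach to categorification of quantum groups II}, Trans. Amer. Math. Soc. \textbf{363} (2011).

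\bibitem{KL3} M. Khovanov and A. Lauda, \emph{A categorification of quantum $\mathfrak{sl}(n)$}, Quantum Topol. \textbf{1} (2010).

\bibitem{KR} M. Khovanov and L. Rozansky, \emph{Matrix factorizations and link homology}, Fund. Math. \textbf{199} (2008).

\bibitem{Kn} H. Kn\"orrer, \emph{Cohen--Macaulay modules on hypersurface singularities I}, Invent. Math. \textbf{88} (1987).

\bibitem{KV} H. Kvinge and M. Vazirani, \emph{Categorifying the tensor product of the Kirillov--Reshetikhin crystal $B^{1,1}$ and a fundamental crystal}, arXiv:1508.04182.

\bibitem{LV} A. Lauda and M. Vazirani, \emph{Crystals from categorified quantum groups}, Adv. Math. \textbf{228} (2011).

\bibitem{Lee} S.-H. Lee, \emph{The crystal of the categorified quantum group}, arXiv:2609.30073.

\bibitem{LW} I. Losev and B. Webster, \emph{On uniqueness of tensor products of irreducible categorifications}, Selecta Math. \textbf{21} (2015); arXiv:1303.1336.

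\bibitem{MMV} M. Mackaay, J. Macpherson and P. Vaz, \emph{Evaluation 2-functors for Kac--Moody 2-categories of type $A_2$}, arXiv:2409.10434.

\bibitem{MT} M. Mackaay and A.-L. Thiel, \emph{Categorifications of the extended affine Hecke algebra and the affine $q$-Schur algebra $S(n,r)$ for $2<r<n$}, arXiv:1302.3102.

\bibitem{MY} M. Mackaay and Y. Yonezawa, \emph{$\mathfrak{sl}(N)$-web categories}, arXiv:1306.6242.

\bibitem{Q} S. Qunell, \emph{2-categorical affine symmetries of quantum enveloping algebras}, arXiv:2502.08039.

\bibitem{R08} R. Rouquier, \emph{2-Kac--Moody algebras}, arXiv:0812.5023.

\bibitem{R12} R. Rouquier, \emph{Quiver Hecke algebras and 2-Lie algebras}, Algebra Colloq. \textbf{19} (2012).

\bibitem{Shi} M. Shimozono, \emph{Affine type A crystal structure on tensor products of rectangles, Demazure characters, and nilpotent varieties}, J. Algebraic Combin. \textbf{15} (2002).

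\bibitem{V} M. Vazirani, \emph{Categorifying the tensor product of a level 1 highest weight and perfect crystal in type $A$}, arXiv:1508.03802.

\bibitem{Web} B. Webster, \emph{Knot invariants and higher representation theory}, Mem. Amer. Math. Soc. \textbf{250} (2017).

\end{thebibliography}

\end{document}
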